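\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\nc}{\newcommand}
\nc{\PP}{\mathbb{P}} \nc{\ZZ}{\mathbb{Z}} \nc{\kk}{\mathsf{k}}
\nc{\cA}{\mathcal{A}} \nc{\cB}{\mathscr{B}} \nc{\cC}{\mathscr{C}}
\nc{\cE}{\mathscr{E}} \nc{\cF}{\mathscr{F}} \nc{\cH}{\mathscr{H}}
\nc{\cK}{\mathscr{K}} \nc{\cL}{\mathscr{L}} \nc{\cM}{\mathscr{M}}
\nc{\cN}{\mathscr{N}} \nc{\cO}{\mathscr{O}} \nc{\cP}{\mathcal{P}}
\nc{\cQ}{\mathscr{Q}} \nc{\cT}{\mathscr{T}} \nc{\cU}{\mathscr{U}}
\nc{\cX}{\mathscr{X}} \nc{\cZ}{\mathscr{Z}}
\nc{\bD}{\mathbf{D}} \nc{\Dp}{\mathbf{D}^{\mathrm{perf}}} \nc{\Dqc}{\mathbf{D}_{\mathrm{qc}}}
\nc{\sA}{\mathsf{A}} \nc{\sB}{\mathsf{B}} \nc{\fm}{\mathfrak{m}}
\nc{\CHom}{\mathscr{H}\!\mathit{om}} \nc{\CEnd}{\mathscr{E}\!\mathit{nd}}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End} \DeclareMathOperator{\Tor}{Tor}
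\DeclareMathOperator{\Ker}{Ker} \DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr} \DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Derived categories of degenerate sextic del Pezzo fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuznetsov decomposed the derived category of a family of sextic del Pezzo surfaces with du Val singularities into three components.
We extend this decomposition, over any noetherian base, to all families whose fibers are local complete intersections, possibly reducible or non-reduced.
This includes every family with regular total space.
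The two nontrivial components are derived categories of sheaves of algebras on flat coverings of the base of degrees 3 and~2.
Away from characteristics 2 and~3 we also prove the converse: if the decomposition extends across a fiber, then this fiber is a local complete intersection.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the derived category of a flat family $\cX\to S$ of del Pezzo surfaces of degree~6 whose fibers may be non-normal, reducible, or non-reduced.
For families with du Val fibers, over a field of characteristic other than 2 and~3, Kuznetsov \cite[Theorem~5.2]{K} found an $S$-linear semiorthogonal decomposition
\begin{equation}\label{eq:K}
\bD(\cX)=\langle \bD(S),\bD(\cZ_2,\beta_2),\bD(\cZ_3,\beta_3)\rangle .
\end{equation}
Here $\cZ_2$ and $\cZ_3$ are finite flat coverings of $S$ of degrees 3 and~2, and $\beta_2,\beta_3$ are Brauer classes.
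For a smooth surface this is the three-block decomposition of \cite{KN}, studied over non-closed fields in \cite{BSS,AB}.

Worse fibers do appear in natural families.
Fukuoka \cite{Fuk} showed that a Mori fibration of a smooth threefold in sextic del Pezzo surfaces can have non-normal fibers, and he constructed the two coverings for such fibrations.
Kuznetsov himself extended \eqref{eq:K}, by homological projective duality, to families of linear sections of $\PP^2\times\PP^2$ and $(\PP^1)^3$, at the price of making the coverings non-flat; see \cite[Section~6, Remark~6.3]{K}.
We determine exactly how far the decomposition extends.

By a \emph{sextic del Pezzo surface} we mean a projective Gorenstein scheme $X$ of pure dimension~2 with $H^\bullet(X,\cO_X)=\kk$, such that $\omega_X^{-1}$ is ample, globally generated, and of degree~6.
We write \emph{lci} for local complete intersection.

\begin{theorem}\label{thm:main}
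Let $f\colon\cX\to S$ be a flat projective morphism of noetherian schemes whose geometric fibers are lci sextic del Pezzo surfaces.
There are finite flat morphisms $\cZ_2\to S$ and $\cZ_3\to S$ of degrees $3$ and $2$, coherent $\cO_{\cZ_d}$-algebras $\cB_d$ flat over $S$, and an $S$-linear semiorthogonal decomposition with admissible components
\begin{equation}\label{eq:main}
\bD(\cX)=\langle \bD(S),\bD(\cZ_2,\cB_2),\bD(\cZ_3,\cB_3)\rangle .
\end{equation}
These data commute with every base change, and \eqref{eq:main} restricts to a decomposition of $\Dp(\cX)$ with admissible components. Moreover:
\begin{enumerate}
\item[$(i)$] The fiber over $s\in S$ is geometrically integral if and only if both $\cB_d$ are Azumaya $\cO_{\cZ_d}$-algebras of degree $6$ over a neighborhood of $s$. In this case the Brauer class of $\cB_d$ is killed by $d$.
\item[$(ii)$] For du Val families over a field of characteristic other than $2$ and $3$, the decompositions \eqref{eq:K} and \eqref{eq:main} coincide, and so do the coverings.
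\end{enumerate}
\end{theorem}

If $\cX$ is regular then so is $S$, by flatness, and hence the fibers are lci. This gives the following consequence.

\begin{corollary}
The decomposition \eqref{eq:main} exists for every flat projective family of sextic del Pezzo surfaces with regular total space.
\end{corollary}

Thus the algebras $\cB_d$ play the role that the even Clifford algebra plays for quadric fibrations \cite{K08}.
The lci hypothesis cannot be weakened, even if one asks for no description of the components.

\begin{theorem}\label{thm:converse}
Let $\cX\to S$ be a flat projective family of sextic del Pezzo surfaces over a connected noetherian $\ZZ[1/6]$-scheme.
Suppose that $\Dp(\cX)$ has an $S$-linear admissible subcategory whose base change to some smooth geometric fiber is the third component of \eqref{eq:K}.
Then all fibers are lci.
\end{theorem}

The excluded surfaces are the cones and certain non-integral surfaces with a point of embedding dimension~5, such as \eqref{eq:example}.
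In characteristics 2 and~3 we obtain the obstruction only for surfaces that have a nodal hyperplane section (Theorem~\ref{thm:obstruction}).

The construction of \cite{K} uses minimal resolutions and moduli of stable sheaves.
We use the conormal bundle of the anticanonical embedding instead, and this is where the lci condition enters.
(For du Val quintic del Pezzo surfaces, the normal bundle was related to a component of the derived category by Xie \cite{Xie}, following an idea of Kuznetsov.)
From it we build two canonical vector bundles $\cT_2$ and $\cT_3$, which generate the derived category together with $\cO$.
The difficulty is their semiorthogonality.
We show that it could only fail along a divisor in the Hilbert scheme, and that outside codimension~2 the Hilbert scheme parameterizes surfaces with at most one node, where a direct check is possible.
The converse comes from the exponential growth of $\Tor$-spaces at a non-lci point.

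Section~\ref{sec:prelim} recalls the syzygies of sextic del Pezzo surfaces.
The bundles $\cT_d$ are constructed in Section~\ref{sec:single}, and their semiorthogonality is proved in Section~\ref{sec:hilb}.
Theorems~\ref{thm:main} and~\ref{thm:converse} are proved in Sections~\ref{sec:families} and~\ref{sec:nonlci}.
The two appendices contain the deformation arguments needed for the converse.

\smallskip
{\bf Conventions.}
Schemes are noetherian and separated. The field $\kk$ is algebraically closed, of any characteristic unless we say otherwise.
We write $\bD$, $\Dp$, and $\Dqc$ for the bounded coherent, perfect, and unbounded quasicoherent derived categories. Modules over algebras are right modules.
Pullbacks, pushforwards, and tensor products of complexes are derived.
For base change of semiorthogonal decompositions see \cite[Section~3]{BLMNPS}.

\section{Preliminaries}\label{sec:prelim}

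\subsection{Sextic del Pezzo surfaces}

\begin{definition}
A {\sf sextic del Pezzo surface} is a projective Gorenstein $\kk$-scheme $X$ of pure dimension 2 such that $H^\bullet(X,\cO_X)=\kk$, the bundle $\cO(1):=\omega_X^{-1}$ is ample and globally generated, and $K_X^2=6$.
\end{definition}

Du Val sextic del Pezzo surfaces are of this kind.
For reduced connected surfaces in characteristic zero, the condition on $H^\bullet(\cO_X)$ and global generation are automatic; see \cite[Corollary~4.10]{Reid} for the non-normal case.

Choose three sections of $\cO(1)$ without common zeros. They generate a polynomial subring $P$ of $A=\bigoplus_t H^0(X,\cO(t))$ and define a finite flat morphism $\pi\colon X\to\PP^2$ of degree 6.
The unit and its dual form a monad $\cO\to\pi_*\cO_X\to\cO(-2)$.
Its cohomology is a bundle $G$ with $H^\bullet(G)=H^\bullet(G(-1))=0$, so $G\cong\cO(-1)^4$ by Beilinson's theorem. Hence
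\begin{equation}\label{eq:A}
A\cong P\oplus P(-1)^4\oplus P(-2),\qquad \omega_A\cong A(-1).
\end{equation}
Conversely, any graded $P$-algebra satisfying \eqref{eq:A} defines a sextic del Pezzo surface.
The Artinian reduction of $A$ is Gorenstein with Hilbert function $(1,4,1)$.
So $A$ is a quotient of $R=\operatorname{Sym}A_1$, and $X\subset\PP^6$.
Self-duality and the Hilbert series force the minimal resolution of $A$ to be
\begin{equation}\label{eq:res}
0\to R(-6)\to V_1^\vee\otimes R(-4)\to V_2\otimes R(-3)\to V_1\otimes R(-2)\to R,
\end{equation}
with $\dim V_1=9$, $\dim V_2=16$, and $V_2\cong V_2^\vee$.

A nonzero $x\in P_1$ cuts out a curve $C\subset\PP^5$ with $\omega_C\cong\cO_C$, $H^0(\cO_C)=\kk$, and $H^0(\cO_C(1))=R_1/x$.
Its minimal resolution is \eqref{eq:res} modulo $x$. We call these curves the \emph{curves of the net}.

\subsection{Syzygy bundles}

From here to the end of Section~\ref{sec:families} all surfaces are lci.
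Let $\cN$ be the normal bundle of $X\subset\PP^6$ and set $\cF=\cN^\vee(2)$, so that $\det\cF=\cO(2)$.
Define vector bundles $\cU$ and $\cK$, of ranks 5 and 11, by
\begin{equation}\label{eq:UK}
0\to\cU\to V_1\otimes\cO\to\cF\to0,\qquad
0\to\cK\to V_2\otimes\cO\to\cU(1)\to0 .
\end{equation}
The restriction of \eqref{eq:res} to $X$ has homology sheaves $\wedge^i\cN^\vee$. By self-duality we get an exact sequence
\begin{equation}\label{eq:KU}
0\to\cU^\vee(-1)\to\cK\to(\wedge^2\cF)(-1)\to0,
\end{equation}
where the inclusion $\cU^\vee(-1)\subset V_2\otimes\cO$ is dual to the second surjection in \eqref{eq:UK}.
Note that $\cN\cong\wedge^3\cF$ is globally generated.

Riemann--Roch holds on $X$ with the virtual tangent bundle \cite[Corollary~18.3.1]{Ful}.
Since $\chi(\cO)=1$ and $K_X^2=6$, this bundle has $c_2=6$, whence $\mathrm{ch}(\cN)=4-6K_X+24\,[\mathrm{pt}]$. It follows that
\begin{equation}\label{eq:chi}
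\chi(\cN)=46,\qquad \chi(\cF(-1))=-2,\qquad \chi(\cU)=-1,\qquad\chi(\cU(1))=17 .
\end{equation}

\section{Vector bundles on a single sextic del Pezzo surface}\label{sec:single}

\subsection{Cohomology of the syzygy bundles}

\begin{lemma}\label{lem:curve}
On a curve $C$ of the net, none of the bundles $\cK$, $\cU^\vee(-1)$, $\cF^\vee$, $\cU$, $\cK^\vee(-1)$, $\cF(-1)$ has a nonzero section.
\end{lemma}

\begin{proof}
All cohomology in this proof is taken on $C$.
The maps $V_2\to V_1\otimes H^0(\cO(1))$ and $V_1^\vee\to V_2\otimes H^0(\cO(1))$ are injective, because \eqref{eq:res} stays exact modulo $x$.
This settles the first three bundles.

By Serre duality $H^1(\cU(1))=0$, so $h^0(\cU(1))=18$ and
\begin{equation}\label{eq:two}
\dim H^0(\cU(1))/V_2=2 .
\end{equation}
A nonzero section of $\cU$ would be a quadric $q\in V_1$.
The 6-dimensional subspace $q\otimes H^0(\cO(1))$ of $H^0(\cU(1))$ contains no nonzero syzygy, which contradicts \eqref{eq:two}. So $H^0(\cU)=0$.
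By \eqref{eq:KU}, the bundle $\cK^\vee(-1)$ is an extension of $\cU$ by $(\wedge^2\cF)^\vee\subset V_1^\vee\otimes\cF^\vee$, so it has no sections either.

Again by \eqref{eq:KU}, the space $H^0((\wedge^2\cF)(-1))$ embeds in the kernel of $H^1(\cU^\vee(-1))\to V_2\otimes H^1(\cO)$.
This kernel is dual to the space in \eqref{eq:two}.
Now let $0\ne s\in H^0(\cF(-1))$.
The subsheaf $s\wedge\cF\subset(\wedge^2\cF)(-1)$ is globally generated, hence generated by two sections.
Localize at a generic point of $C$ where $s\neq0$.
The local ring is Artinian Gorenstein, so some multiple of $s$ equals $zs_0$, where $z$ generates the socle and $s_0$ is part of a basis.
Then $zs_0\wedge\cF$ is a quotient of $s\wedge\cF$ and is a 3-dimensional vector space over the residue field. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:coh}
On $X$ we have:
\begin{enumerate}
\item[$(i)$] $H^\bullet(\cU)=\kk[-1]$, and $H^1(\cU(t))=0$ for $t\ne0$;
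\item[$(ii)$] $H^\bullet(\cF^\vee)=\kk^2[-1]$, and $H^{>0}(\cN(t))=0$ for $t\ge-1$;
\item[$(iii)$] $H^\bullet(\cK)=\kk[-1]$, and $H^1(\cK(1))=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be one of the bundles in Lemma~\ref{lem:curve} and let $t\le0$.
Then $H^0(G(t))=0$, and every nonzero $x\in P_1$ acts injectively from $H^1(G(t-1))$ to $H^1(G(t))$.
Since $\dim P_1=3$, we conclude:
\begin{equation}\label{eq:trick}
\text{if $h^1(G)\le2$, then $H^1(G(t))=0$ for all $t<0$.}
\end{equation}
The six bundles form three Serre dual pairs, so their cohomology is concentrated in degree~1.
By \eqref{eq:chi} we get $h^1(\cU)=1$, $h^1(\cF(-1))=2$, and $h^1(\cK)=1$.
Now apply \eqref{eq:trick} to $\cU$, $\cU^\vee(-1)$, $\cF(-1)$, and $\cK^\vee(-1)$, and use Serre duality.
\end{proof}

\subsection{Generators of the components}

By Proposition~\ref{prop:coh}$(i)$ and Serre duality there are unique nonsplit extensions
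\begin{equation}\label{eq:E}
0\to\cO\to\cE_2\to\cU^\vee\to0,\qquad 0\to\cU^\vee\to\cE_3\to\cO(1)\to0 .
\end{equation}
They splice into an exact sequence
\begin{equation}\label{eq:four}
0\to\cO\to\cE_2\to\cE_3\to\cO(1)\to0 .
\end{equation}
Set $\cE_3'=\cE_3^\vee(1)$. Passing from $\cU$ to $\cE_2^\vee$ or $\cE_3^\vee$ kills $H^1(\cU)$.
Therefore, by Serre duality, each of the bundles $G=\cE_2,\cE_3,\cE'_3$ satisfies
\begin{equation}\label{eq:acm}
\Ext^\bullet(G,\cO)=H^\bullet(G(-1))=0,\qquad H^1(G(t))=0\quad\text{for all $t$}.
\end{equation}
The bundle $\cE'_3$ has a section $\mathbf 1$ with cokernel $\cU(1)$. Consider the surjection
\[
\varepsilon\colon H^0(\cE_3')\to H^0(\cU(1))\to H^0(\cU(1))/V_2=H^1(\cK)\cong\kk,\qquad \varepsilon(\mathbf 1)=0 .
\]
Let $\cQ=(R_1^\vee\otimes\cO)/\cO(-1)$. For any vector bundle $G$ with $\Ext^\bullet(G,\cO)=0$ we have
\begin{equation}\label{eq:ExtQ}
\Ext^{i+1}(G,\cQ)\cong\Ext^{i+2}(G,\cO(-1))\cong H^{-i}(G)^\vee .
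\end{equation}
Thus $\varepsilon$ defines an extension
\begin{equation}\label{eq:Eprime}
0\to\cQ\to\cE_2'\to\cE_3'\to0 .
\end{equation}
We have $H^\bullet(\cQ(-1))=0$ and $\bigoplus_tH^1(\cQ(t))=H^1(\cQ)=\kk$, and the connecting map $H^0(\cE_3')\to H^1(\cQ)$ is $\varepsilon$.
So $\cE'_2$ also satisfies \eqref{eq:acm}. We set
\[
\cT_2=\cE_2\oplus\cE_2',\qquad \cT_3=\cE_3\oplus\cE_3'\cong\cT_3^\vee(1).
\]
These bundles have ranks 18 and 12, and both have determinant $\cO(6)$.

\begin{lemma}\label{lem:T}
$(i)$ The cohomology of $\cT_2$, $\cT_3$, and $\cT_2\otimes\cQ^\vee$ is concentrated in degree $0$, and that of $\cT_3(-2)$ in degree $2$.

$(ii)$ We have $\Ext^2(\cT_3,\cT_2)=0$.
\end{lemma}

\begin{proof}
$(i)$ Everything follows from \eqref{eq:acm} once we know that $R_1\otimes H^0(\cT_2)\to H^0(\cT_2(1))$ is surjective.
The corresponding maps for $\cO$ and $\cQ$ are surjective.
The sections $V_1^\vee\subset H^0(\cU^\vee)$ lift to $\cE_2$, and $R_1\otimes V_1^\vee\to H^0(\cU^\vee(1))$ is surjective because $H^1(\cN(-1))=0$.
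The section $\mathbf 1$ and the sections $V_2\subset H^0(\cU(1))$ lift to $\cE_2'$, and $R_1\otimes V_2\to H^0(\cU(2))$ is surjective because $H^1(\cK(1))=0$.

$(ii)$ The bundles $\cU^\vee$ and $\cU(1)$ are globally generated and $H^1(\cU^\vee)=H^1(\cO)=0$. So $\cT_3$ is globally generated, and $\cT_3^\vee$ embeds in a trivial bundle.
Hence $\Ext^2(\cT_3,\cT_2)^\vee=\Hom(\cT_2,\cT_3^\vee)$ vanishes by \eqref{eq:acm}.
\end{proof}

\subsection{Linear sections of Segre varieties}

Our goal is the vanishing
\begin{equation}\label{eq:so}
\Ext^\bullet(\cT_3,\cT_2)=0 .
\end{equation}
Let $G$ be a vector bundle with $\Ext^\bullet(G,\cO)=0$.
By \eqref{eq:four}, \eqref{eq:ExtQ}, and \eqref{eq:Eprime}, the space $\Ext^\bullet(G,\cE_2)$, respectively $\Ext^\bullet(G,\cE_2')$, vanishes if and only if the first, respectively the second, of the maps
\begin{equation}\label{eq:crit}
\Ext^\bullet(G,\cE_3)\to\Ext^\bullet(G,\cO(1)),\qquad
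\Ext^\bullet(G,\cE'_3)\to H^\bullet(G)^\vee
\end{equation}
is an isomorphism. The second map sends $\phi$ to $\varepsilon\circ H^\bullet(\phi)$.

\begin{lemma}\label{lem:p2p2}
If $X$ is a codimension $2$ linear section of\/ $\PP^2\times\PP^2$, then \eqref{eq:so} holds.
\end{lemma}

\begin{proof}
Write $\PP^2\times\PP^2=\PP(W_1)\times\PP(W_2)$.
Its quadrics are the partial derivatives of the determinant. So $V_1=W_1\otimes W_2$, and $\cU$, the kernel of the Hessian, is the affine tangent bundle:
\[
0\to\cO(-1,-1)\to W_1\otimes\cO(0,-1)\oplus W_2\otimes\cO(-1,0)\to\cU\to0 .
\]
The Koszul resolution of $X$ shows that $\cO(1,0)$ and $\cO(0,1)$ are mutually orthogonal on $X$, have cohomology $W_1^\vee$ and $W_2^\vee$, and have acyclic duals.
In particular the sequence does not split on $X$, and its middle term is $\cE_3^\vee$.
So $H^0(\cE_3')=\End W_1\oplus\End W_2$ with $\mathbf 1=(1,1)$.

The multiplication map $H^0(\cU(1))\subset V_1\otimes R_1\to R_3$ has kernel $V_2$.
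It sends $(a,b)$ to the derivative of the determinant along the linear vector field $a\otimes1-1\otimes b$, which is $(\tr a-\tr b)\det$.
Since $\varepsilon\neq0$, up to a nonzero factor
\begin{equation}\label{eq:trace}
\varepsilon(a,b)=\tr a-\tr b .
\end{equation}
For $G=\cO(1,0)$ the maps \eqref{eq:crit} are therefore the identities of $W_2^\vee$ and $W_1$, up to nonzero factors. The case $G=\cO(0,1)$ is symmetric.
Since $\cT_3$ is a sum of copies of these two line bundles, \eqref{eq:so} follows.
\end{proof}

\begin{lemma}\label{lem:p1p1p1}
Let $\operatorname{char}\kk=0$ and let $X$ be a smooth or du Val hyperplane section of $(\PP^1)^3$.
Let $L_1,L_2,L_3$ be the pullbacks of $\cO_{\PP^1}(1)$ and $H_i=H^0(L_i)$.
Then $\cE_2\cong\bigoplus H_i^\vee\otimes L_i$, and \eqref{eq:so} holds.
\end{lemma}

\begin{proof}
Work first on the threefold, equivariantly for $\SL_2^3\rtimes\mathfrak S_3$.
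The osculating filtration gives an exact sequence $0\to\cO\to\cF\to\bigoplus L_i^2\to0$. The space $V_1=\bigoplus S^2H_i$ maps to $\bigoplus L_i^2$ by evaluation, with kernel $\bigoplus H_i\otimes L_i^{-1}$.
So $\cU$ is the kernel of a surjection $\bigoplus H_i\otimes L_i^{-1}\to\cO$. By equivariance its three components are nonzero multiples of the evaluation maps.
The bundles $L_i^{-1}$ are acyclic on $X$, and the formula for $\cE_2$ follows.

A smooth $X$ is covered by Lemma~\ref{lem:p2p2}, so let $X$ be singular.
We use the following facts from \cite[Theorem~3.5, Propositions~3.14 and~3.18, Section~6.2]{K}.
There is a decomposition $\bD(X)=\langle\cO,\cA_2,\cA_3\rangle$, where $\cA_2$ is generated by the mutually orthogonal bundles $L_i$, and $\cA_3^\vee(1)=\cA_3$.
For $D=\kk[t]/t^2$ there is an equivalence $\bD(D)\cong\cA_3$, exact for the standard t-structures, which takes $D$ to a bundle of rank 2.

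The formula for $\cE_2$ and \eqref{eq:four} give $\Ext^\bullet(\cE_3,L_i)=0$.
So $\cE_3$ and $\cE_3'$ lie in $\cA_3$, and $\Ext^\bullet(\cT_3,\cE_2)=0$.
Being vector bundles of rank 6, both correspond to the free module $D^3$.
Applying $\Ext^\bullet(\cE_3,-)$ to \eqref{eq:four} and dualizing, we see that $a\mapsto a(\mathbf 1)$ identifies $\Ext^\bullet(\cE_3',\cE'_3)=\mathrm{Mat}_3(D)$ with $H^0(\cE_3')$.
By \eqref{eq:crit} it remains to show that the bilinear form $\varepsilon(ab)$ on this algebra is nondegenerate.

The algebra and the form vary flatly with the hyperplane, and for smooth sections the form is symmetric by \eqref{eq:trace}. So it is symmetric for $X$.
Hence $\varepsilon=\lambda\circ\tr$ for a nonzero functional $\lambda$ on $D$.
From $\varepsilon(\mathbf 1)=0$ we get $\lambda(1)=0$. Thus $\lambda(t)\neq0$, which means that the form is nondegenerate.
\end{proof}

\section{The Hilbert scheme}\label{sec:hilb}

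Let $\cH$ be the open subscheme of the Hilbert scheme of $\PP^6_\ZZ$ parameterizing lci sextic del Pezzo surfaces embedded by the complete anticanonical system.
By Proposition~\ref{prop:coh}$(ii)$ and \eqref{eq:chi}, it is smooth over $\ZZ$ of relative dimension 46.

\begin{proposition}\label{prop:codim}
A general point of any component of $\cH_\kk$ corresponds to a smooth surface.
If $\operatorname{char}\kk=0$, a general point of any prime divisor in $\cH_\kk$ corresponds to a surface which is smooth outside at most one node.
\end{proposition}

\begin{proof}
Let $T$ be the component or the divisor, let $X$ be a general member of $T$, and let $\Gamma\subset C\subset X$ be cut out by a general flag $\PP^4\subset\PP^5$.
We have $H^1(\cN(-1))=0$ by Proposition~\ref{prop:coh}, and $H^1(\cN(-1)|_C)=0$ by Lemma~\ref{lem:curve} and duality.
So the Hilbert schemes of $\PP^5$ and $\PP^4$ are smooth at $C$ and $\Gamma$, of dimensions 36 and 24, and the restriction maps $X\mapsto C\mapsto\Gamma$ are smooth.
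Thus $C$ and $\Gamma$ are general members of subvarieties whose codimension is at most that of $T$.

Suppose that $Y\in\{\Gamma,C,X\}$ has isolated singularities.
We claim that its Hilbert scheme is smooth over the product of the miniversal deformation spaces of these singularities.
For this it suffices that the image of $T_{\PP}|_Y\to\cN|_Y$ has no $H^1$.
This is clear for $\Gamma$, and for $C$ it follows from $H^1(\cO_C(1))=0$.
For $X$ it follows from $H^1(T_\PP|_X)=0$ and
\[
H^2(T_X)^\vee=H^0(T_X(-2))\subset H^0(T_\PP(-2)|_X)=0 .
\]
In the miniversal deformation of an isolated lci singularity the general fiber is smooth, and in characteristic zero the fibers with anything worse than one ordinary double point occur in codimension at least~2 (see \cite[Chapters~4 and~6]{Loo}).
So such a $Y$ is smooth if $T$ is a component, and has at most one ordinary double point if $T$ is a divisor.

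If $T$ is a component, we find successively that $\Gamma$, $C$, and $X$ are smooth.
Let $T$ be a divisor. We have to exclude non-isolated singularities of $X$.

Suppose that $C$ is non-reduced.
Since $\Gamma$ has only one double point, $C$ has just one multiple component, which is a line $\ell$ of multiplicity 2.
The universal curve is smooth along $C$, because $\cN|_C$ is globally generated. By Bertini's theorem, $C$ is then a fiber of a genus one fibration on a smooth surface.
Since $\omega_C$ is trivial, Kodaira's classification shows that $C$ is of type $I_0^*$. So it consists of a ribbon $2\ell$ and four lines.
The line $\ell$ depends on 8 parameters. The ribbon is given by a surjection $\cO_\ell(-1)^4\to\cO_\ell(2)$, which adds 15.
Each of the four lines passes through a point of $\ell$ and lies in the tangent plane of the ribbon at that point, which adds 2 per line.
The total is $31<35$, a contradiction.

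So $C$ is reduced, with at most one node. It is irreducible since $\omega_C$ is trivial, and hence $X$ is integral.
Suppose that $X$ is not normal. It is not a cone, because a cone is not lci at its vertex.
By Reid's classification \cite[1.3, Theorem~1.5]{Reid}, $X$ is the projection of a scroll $S(2,4)$ or $S(1,5)$ in $\PP^7$ from a point in the plane of a conic on the scroll.
The first scroll has one conic and a 7-dimensional automorphism group. The second has a pencil of conics and a 9-dimensional automorphism group.
So these surfaces form families of dimensions at most $48+2-7$ and $48+3-9$. Both numbers are less than 45, a contradiction.
\end{proof}

\begin{theorem}\label{thm:so}
The vanishing \eqref{eq:so} holds on every lci sextic del Pezzo surface.
\end{theorem}

\begin{proof}
First note that the bundles $\cT_d$ exist on any flat projective family $f\colon\cX\to S$ of such surfaces.
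Put $\cO(1)=\omega_{\cX/S}^{-1}$. The spaces $R_1,V_1,V_2$ become vector bundles on $S$, and $\cL=R^1f_*\cU$ and $\cL'=R^1f_*\cK$ are line bundles.
Twist the terms $\cO$ and $\cO(1)$ of \eqref{eq:E} by $f^*\cL^{-1}$, and the term $\cQ$ of \eqref{eq:Eprime} by $f^*\cL'$.
Then the three extension classes are canonical, and the extensions have no automorphisms, since the corresponding $\Hom$-spaces vanish on the fibers.
The construction commutes with base change.

Apply this to the universal family over $\cH$.
By Lemma~\ref{lem:T}$(ii)$, the complex $f_*\CHom(\cT_3,\cT_2)$ is locally represented by a morphism between two vector bundles.
As $\cH$ is regular, it is enough to show that this morphism is invertible at all points of codimension at most 1.
By Proposition~\ref{prop:codim} these points correspond to smooth surfaces, or to one-nodal surfaces in characteristic zero.
The smooth surface is the linear section $x_1y_1=x_2y_2=x_3y_3$ of $\PP^2\times\PP^2$.
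There are two one-nodal surfaces; one is a linear section of $\PP^2\times\PP^2$ and the other of $(\PP^1)^3$, see \cite[Section~2.1, proofs of Lemmas~6.1 and~6.5]{K}.
So Lemmas~\ref{lem:p2p2} and~\ref{lem:p1p1p1} apply.
\end{proof}

\section{Families of sextic del Pezzo surfaces}\label{sec:families}

In this section we prove Theorem~\ref{thm:main}. Let $f\colon\cX\to S$ be as in its statement.

\subsection{Semiorthogonal decomposition}

Put $\cT_1=\cO$ and $\Psi_d=f_*\CHom(\cT_d,-)$.
By \eqref{eq:acm}, Theorem~\ref{thm:so}, and base change, $\Psi_d(\cT_e)=0$ for $e<d$.

\begin{lemma}\label{lem:Psi}
Let $S$ be affine with $\cL$ and $\cL'$ trivial. Let $d\in\{2,3\}$, and let $F$ lie in the localizing subcategory generated by $\cT_d$.
Then $f_*F(-1)=0$, and
\[
\Psi_2(F)\cong f_*F\oplus f_*(F\otimes\cQ^\vee)\quad\text{if $d=2$},\qquad
\Psi_3(F)\cong f_*F(-2)[2]\oplus f_*F\quad\text{if $d=3$}.
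\]
The two summands correspond to $\cE_d$ and $\cE_d'$.
\end{lemma}

\begin{proof}
The vanishing follows from \eqref{eq:acm}.
For $d=2$ we have $\Ext^\bullet(\cT_3,F)=0$, so we apply \eqref{eq:four} and \eqref{eq:Eprime}.
For $d=3$ we have $\Ext^\bullet(\cT_2^\vee(1),F)=0$, because $\cT_3\cong\cT_3^\vee(1)$. We apply the sequences
\[
0\to\cO\to\cE_3'\to\cE_2^\vee(1)\to\cO(1)\to0,\qquad
0\to\cE_3\to\cE_2^{\prime\vee}(1)\to R_1\otimes\cO(1)\to\cO(2)\to0,
\]
which are obtained by dualizing \eqref{eq:four} and \eqref{eq:Eprime}.
\end{proof}

By Lemmas~\ref{lem:Psi} and~\ref{lem:T}$(i)$, the algebra $\cB_d:=f_*\CEnd(\cT_d)$ is a vector bundle on $S$, placed in degree 0. It commutes with base change, and $\cB_1=\cO_S$.
The functor $\Psi_d\colon\Dqc(\cX)\to\Dqc(S,\cB_d)$ has the left adjoint
\[
\Phi_d(N)=f^*N\otimes_{f^*\cB_d}\cT_d .
\]
Both functors are $S$-linear and commute with base change.

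\begin{proposition}\label{prop:sod}
The functors $\Phi_d$ are fully faithful and give a semiorthogonal decomposition $\bD(\cX)=\langle\bD(S),\bD(S,\cB_2),\bD(S,\cB_3)\rangle$.
It restricts to a decomposition of $\Dp(\cX)$. The components of both decompositions are admissible.
\end{proposition}

\begin{proof}
We need that $\mathrm{id}\to\Psi_d\Phi_d$ is invertible, that $\Psi_d\Phi_e=0$ for $e<d$, that the $\Psi_d$ have no common kernel, and that all the functors preserve $\bD$.
These properties are \'etale local on $S$. So we may assume that Lemma~\ref{lem:Psi} applies and that $\cO(1)$ is pulled back along a finite morphism $\cX\to\PP^2_S$.

The first two properties hold on the generators $\cB_d$, hence everywhere.
By Beilinson's theorem, an object $F\in\Dqc(\cX)$ is zero, respectively bounded coherent, if $f_*F(t)$ is so for three consecutive values of~$t$.
By \eqref{eq:four} and \eqref{eq:Eprime}, the thick subcategory generated by the $\cT_d$ contains $\cO$, $\cO(1)$, $\cQ$, and $\cO(-1)$.
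So the $\Psi_d$ have no common kernel, and this subcategory is $\Dp(\cX)$. In particular the projection functors preserve perfectness.
The $\Psi_d$ clearly preserve $\bD$.
If $N$ is bounded coherent, apply Lemma~\ref{lem:Psi} to $F=\Phi_d(N)$, for which $\Psi_d(F)=N$.
It shows that $f_*F(t)$ is bounded coherent for $t=-1,0,1$ if $d=2$, and for $t=-2,-1,0$ if $d=3$.
So $\Phi_d$ preserves $\bD$.

The triples $(\cT_2,\cT_3,\cO(1))$ and $(\cT_3(-1),\cO,\cT_2)$ are also semiorthogonal, by Serre duality.
The first generates by \eqref{eq:four}.
For the second, note that $(\cT_3^\vee,\cT_2^\vee,\cO)$ generates, and that $\cT_2^\vee\in\langle\cO,\cT_2\rangle$ because $\Psi_3(\cT_2^\vee)\cong\Psi_2(\cT_3(-1))=0$.
So these triples also give decompositions of $\bD(\cX)$ and $\Dp(\cX)$.
Up to a twist, each component comes first in one of the three decompositions and last in another. Hence it is admissible, as in \cite[Lemma~3.12]{K}.
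\end{proof}

\subsection{The coverings and the Azumaya locus}

On a smooth surface in characteristic zero, $\cE_3$ and $\cE'_3$ are both isomorphic to $\cO(1,0)^3\oplus\cO(0,1)^3$.
The bundle $\cT_2$ therefore lies in $\langle L_1,L_2,L_3\rangle$, and its determinant shows that $\cT_2\cong\bigoplus L_i^{\oplus 6}$.
So the geometric generic fibers of $\cB_2$ and $\cB_3$ over $\cH$ are $\mathrm{Mat}_6(\kk)^3$ and $\mathrm{Mat}_6(\kk)^2$.

\begin{lemma}\label{lem:six}
A geometric fiber $X$ is integral if and only if all finite-dimensional modules over the corresponding fibers of $\cB_2$ and $\cB_3$ have dimension divisible by $6$.
\end{lemma}

\begin{proof}
For $F\in\bD(X)$ let $m(F)$ be the rank of $\pi_*F$. The surface $X$ is integral if and only if $m(F)$ is always divisible by 6.
If $F=\Phi_d(N)$ for a module $N$, then $\chi(F(t))=(t+1)(m(F)t/2+\chi(F))$.
So Lemma~\ref{lem:Psi} gives $\dim N=6\chi(F)-m(F)$ for $d=2$, and $\dim N=m(F)$ for $d=3$.
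Since $m(\cO)=6$, the claim follows from Proposition~\ref{prop:sod}.
\end{proof}

Let $\cH^\circ\subset\cH$ be the open subset of geometrically integral surfaces. Its complement has codimension at least 2 by Proposition~\ref{prop:codim}.

\begin{proposition}\label{prop:center}
Let $S=\cH$ and $d\in\{2,3\}$. The center $\cC_d$ of $\cB_d$ is locally free of rank $6/d$.
Over $\cH^\circ$ the algebras $\cB_d$ and $f_*\CEnd(\cE_d)$ are Morita equivalent Azumaya $\cC_d$-algebras of degrees $6$ and $d$.
\end{proposition}

\begin{proof}
By the Artin--Procesi theorem \cite[Theorem~13.7.14]{MR}, a ring is Azumaya of degree $n$ over its center if it satisfies the polynomial identities of $\mathrm{Mat}_n(\ZZ)$ and no simple quotient of it satisfies those of $\mathrm{Mat}_{n-1}(\ZZ)$.
The algebra $\cB_d$ satisfies the identities of $\mathrm{Mat}_6(\ZZ)$, because its generic fibers do.
So it is Azumaya of degree 6 over $\cH^\circ$, by Lemma~\ref{lem:six}.
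The idempotent corresponding to $\cE_d$ has reduced rank $d$ generically, hence everywhere over $\cH^\circ$. This proves the second assertion.

The sheaf $\cC_d$ is the kernel of a morphism of vector bundles, so it is reflexive.
The unit $\cO\to\cB_d$ splits locally, so $\cC_d/\cO$ is reflexive too.
For $d=3$ it has rank 1, hence is invertible.

For $d=2$, consider two surjections from $f_*\CEnd(\cE_2)\cong f_*\cE_2\otimes\cL$ over $\cH^\circ$.
The first, onto $\cC_2/\cO$, is induced by the reduced trace.
The second, onto the rank 2 vector bundle $R^1f_*\cF^\vee\otimes\cL$, is induced by \eqref{eq:E} and the dual of the first sequence in \eqref{eq:UK}. On each fiber, its kernel is an extension of $V_1^\vee$ by the scalars.
At a geometric generic point the source is $\bigoplus\End(H_i)$, and all the maps defining this kernel come from $(\PP^1)^3$.
By $\SL_2^3$-equivariance the kernel is $\kk\oplus\bigoplus\mathfrak{sl}(H_i)$, which is also the kernel of the first surjection.
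Both targets are torsion free, so $\cC_2/\cO\cong R^1f_*\cF^\vee\otimes\cL$ over $\cH^\circ$.
By reflexivity this isomorphism extends to $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Over $\cH$ set $\cZ_d=\Spec\cC_d$.
Any family is Zariski locally pulled back from $\cH$, and the algebras $\cC_d\to\cB_d$ are $\mathrm{PGL}_7$-equivariant.
So the pullbacks glue to a finite flat covering $\cZ_d\to S$ and an $\cO_{\cZ_d}$-algebra structure on $\cB_d$, both compatible with base change.
Since $\bD(\cZ_d,\cB_d)=\bD(S,\cB_d)$, Proposition~\ref{prop:sod} gives \eqref{eq:main}.
Part $(i)$ follows from Lemma~\ref{lem:six} and Proposition~\ref{prop:center}.

For $(ii)$, let $X$ be a du Val geometric fiber, let $N$ be a simple module over the fiber of $\cB_3$, and let $F=\Phi_3(N)$.
By Proposition~\ref{prop:center} both summands of $N$ in Lemma~\ref{lem:Psi} have dimension 3, so $\pi_*F\cong\cO^3\oplus\cO(-1)^3$.
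Thus $F$ is a torsion free sheaf with Hilbert polynomial $3(t+1)^2$.
By \cite[Lemma~4.3]{K}, such sheaves correspond to the closed points of the fiber of Kuznetsov's double covering, and so they generate the third component of \eqref{eq:K}.
The bundle $\cT_3$ is an iterated extension of the sheaves $F$.
If there are two closed points, the corresponding sheaves are line bundles not proportional to $\cO(1)$. Both must then occur, since $\det\cT_3=\cO(6)$.
So the third components of \eqref{eq:K} and \eqref{eq:main} agree on $X$, and hence so do the second ones.

Both decompositions commute with base change, so they agree over $S$.
Kuznetsov's embedding functors are exact and detect perfectness. Hence $\cT_d$ is the image of a twisted vector bundle on his covering, and $\cB_d$ is the endomorphism algebra of that bundle.
Taking centers identifies the coverings.
\end{proof}

\section{Surfaces that are not local complete intersections}\label{sec:nonlci}

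Let $X$ be any sextic del Pezzo surface. For $F\in\bD(X)$ put $\deg F=\chi(F)-\chi(F(-1))$.
If $F$ is perfect, this is the degree of $\det F$ on a hyperplane section.
For an admissible subcategory $\cP\subset\Dp(X)$, let $\alpha\to\mathrm{id}\to\beta$ be the triangle of projections onto $\cP$ and $\cP^\perp$, and set
\[
\delta(\cP)=\deg\alpha(\cO(1))-\deg\alpha(\cO).
\]
For the third component of \eqref{eq:main}, the sequence \eqref{eq:four} gives $\delta=\deg\cE_3=18$.
For an $S$-linear admissible subcategory in a family, $\delta$ is locally constant on $S$.
So Theorem~\ref{thm:converse} follows from the next result.

\begin{theorem}\label{thm:obstruction}
Let $X$ be a sextic del Pezzo surface that is not lci. Assume that $\operatorname{char}\kk\ne2,3$, or that some hyperplane section of $X$ is a nodal curve.
Then $\Dp(X)$ has no admissible subcategory $\cP$ with $\delta(\cP)=18$.
\end{theorem}

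By Proposition~\ref{prop:generize} and Lemma~\ref{lem:deform}, the first case reduces to the second.
So from now on $X$ has a nodal hyperplane section $C$. In particular $X$ is reduced. We fix a point $p$ at which $X$ is not lci.

\begin{lemma}\label{lem:line}
There is a line $\ell\subset X$ through $p$ such that $\ell\setminus p$ is an orbit of a connected group of automorphisms of $X$, and $L\cdot C=6\,L\cdot\ell$ for every line bundle $L$ on $X$.
The local ring at $p$ of a general codimension $2$ linear section through $p$ has Hilbert function $(1,e,1)$, where $e=4$ if $X$ is a cone with vertex $p$, and $e=3$ otherwise.
\end{lemma}

\begin{proof}
Choose coordinates on $\PP^6$ of which only one, $z$, is nonzero at $p$.
If $X$ is a cone with vertex $p$, take any ruling $\ell$ and the automorphisms $z\mapsto z+a$, where $a$ is a linear form vanishing at $p$.
The base of the cone is connected, so $C$ is algebraically equivalent to $6\ell$. The local ring is the Artinian reduction of $A$.

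Otherwise the embedding dimension at $p$ is exactly 5, because Gorenstein rings of codimension at most 2 are complete intersections.
So $V_1=J\oplus\kk(zy+q)$, where the quadrics in $J$, the quadric $q$, and the linear form $y\ne0$ do not involve $z$.
Let $W$ be the space of coefficients of $zy+q$ in the linear syzygies.
Comparing powers of $z$ shows that $W$ does not involve $z$ and that $yW\subset J$. So the substitutions $z\mapsto z+a$ with $a\in W$ preserve $X$.
The Koszul syzygies are generated by linear ones, so $J\subset(W)$.

Let $Q$ be the union of the components of $X$ not contained in $\{y=0\}$. It is nonempty and lies in the linear space $\{W=0\}$, on which $X$ is cut out by the single equation $zy+q$.
So this linear space is a $\PP^3$, and $Q$ is a plane or a quadric.
By linkage, the union $X'$ of the other components is arithmetically Cohen--Macaulay, and its ideal in $A$ is the module of twisted sections of $\omega_Q(1)$.
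This ideal contains the linear form $y$. Therefore $Q$ is a quadric and the ideal is $(y)$.
Thus $X'=X\cap\{y=0\}$ is a cone with vertex $p$ over a connected quartic curve.

Take a ruling $\ell$ of $X'$ that is not contained in $Q$. Then $\ell\setminus p$ is an orbit of $W$.
The hyperplane section $Q\cap\{y=0\}$ consists of two rulings of $X'$, so $C$ is algebraically equivalent to $6\ell$.
Finally, $Q$ is smooth at $p$, so a general codimension 2 linear section through $p$ has exactly one other point, which is reduced.
Its local ring at $p$ is Gorenstein of length 5 and embedding dimension at least 3, hence has Hilbert function $(1,3,1)$.
\end{proof}

The end of the next proof is a variant of the known rigidity of $\Tor$ over rings with $\fm^3=0$, cf.~\cite{HSV}.

\begin{lemma}\label{lem:growth}
If $F,G\in\bD(X)$ and $H^\bullet(X,F\otimes G)=0$, then $F$ or $G$ is perfect at $p$.
\end{lemma}

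\begin{proof}
Minimal resolutions over a node are eventually periodic. So the cohomology sheaves of $F|_C\otimes G|_C$ in very negative degrees have finite support and bounded length.
By induction on $|t|$, the numbers $h^{-i}(X,F\otimes G(t))$ are bounded in $i$ for each $t$.
Let $(\Lambda,\fm)$ be the Artinian ring of Lemma~\ref{lem:line}.
By the Koszul resolution of the linear section, the spaces $\Tor_i^\Lambda(F\otimes\Lambda,G\otimes\Lambda)$ have bounded dimension.

Suppose that neither object is perfect at $p$. Then high syzygies $M$ and $N$ of $F\otimes\Lambda$ and $G\otimes\Lambda$ are nonzero modules killed by $\fm^2$.
A complement to $\fm^2$ in $\fm$ defines a grading of $\Lambda$, and $M$ and $N$ admit gradings in degrees 0 and 1.
Their Hilbert series satisfy
\[
\sum_i(-1)^iH_{\Tor_i^\Lambda(M,N)}(t)=\frac{H_M(t)\,H_N(t)}{1+et+t^2}.
\]
The space $\Tor_i$ has bounded dimension and lives in degrees at least $i$, so the left side converges for $|t|<1$.
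But the denominator has an irrational root in this disk, while $H_M$ and $H_N$ are nonzero integer polynomials of degree at most 1. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:obstruction}}]
Let $\alpha'\to\mathrm{id}\to\beta'$ be the projections associated with the admissible subcategory $\cP^\vee$. Extend all four projections continuously to $\Dqc(X)$.
Semiorthogonality says that $H^\bullet(\alpha'F\otimes\beta G)=H^\bullet(\beta'F\otimes\alpha G)=0$ for all $F$ and $G$. Hence
\begin{equation}\label{eq:transpose}
H^\bullet(\gamma'F\otimes G)\cong H^\bullet(F\otimes\gamma G)\qquad\text{for }\gamma\in\{\alpha,\beta\}.
\end{equation}
An object lies in $\bD(X)$ if and only if its tensor product with every perfect complex has finite-dimensional total cohomology.
The four functors preserve perfectness, so by \eqref{eq:transpose} they preserve $\bD(X)$.

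At least one of $\alpha\cO_p$ and $\beta\cO_p$ is not perfect at $p$.
By Lemma~\ref{lem:growth}, there is $\gamma\in\{\alpha,\beta\}$ such that all objects of $\gamma'(\bD(X))$ are perfect at $p$.
Let $\Sigma$ be the set of points at which some object of $\gamma'(\bD(X))$ is not perfect.
It is closed, because $\bD(X)$ has a classical generator \cite[Theorem~7.38]{Rou}.
It is invariant under connected groups of automorphisms, because such groups preserve $\cP$.
Indeed, the semiorthogonality of $g^*\cP$ and $\cP^\perp$ can be tested on generators, so it is an open condition on $g$ (cf.~\cite{KO}).
Since $p\notin\Sigma$, Lemma~\ref{lem:line} shows that $\ell\cap\Sigma=\varnothing$.

So $H^\bullet(\cO_x\otimes\gamma\cO_\ell)\cong H^\bullet(\gamma'\cO_x\otimes\cO_\ell)$ is bounded for every closed point $x$. This means that $\gamma\cO_\ell$ is perfect.
By Lemma~\ref{lem:line} its degree is divisible by 6.
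The same lemma gives $\chi(E\otimes\cO_C(1))=6\chi(E\otimes\cO_\ell)$ for every perfect $E$.
Taking $E=\gamma'\cO$ and $E=\gamma'\cO(-1)$ and using \eqref{eq:transpose}, we obtain
\[
\deg\gamma(\cO_C(1))=6\deg\gamma(\cO_\ell)\in36\,\ZZ .
\]
If $\delta(\cP)=18$, the left side is $18$ for $\gamma=\alpha$ and $6-18=-12$ for $\gamma=\beta$. Both are impossible.
\end{proof}

\appendix

\section{Sextic del Pezzo surfaces and the spinor tenfold}

Here $\operatorname{char}\kk\neq2,3$.
The link between the spinor tenfold and schemes of length 6 was found by Ranestad and Schreyer \cite[Section~5]{RS}, and it appears for Gorenstein covers in \cite{Dias}.
We prove the version that we need.

Let $\sA$ and $\sB$ be 2-dimensional symplectic spaces, and give $V=\sA\otimes\sB$ the product symmetric form.
A \emph{triple} over a commutative $\kk$-algebra $P$ consists of a commutative $P$-algebra $A$, locally free of rank 6; a functional $\tau\colon A\to P$ with $\tau(1)=0$ such that $\tau(ab)$ is a perfect pairing; and an isometry $V\otimes P\cong\Ker\tau/P$.

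\begin{lemma}\label{lem:spinor}
Triples are classified by a scheme whose reduction $\cM\subset\kk^{16}$ is the affine cone over the spinor tenfold.
The anticanonical rings of sextic del Pezzo surfaces are exactly the pullbacks of the universal algebra along linear maps $\kk^3\to\kk^{16}$ with image in $\cM$.
\end{lemma}

\begin{proof}
As 6 is invertible, $V$ has a unique lift to $\Ker\tau$ for which the cubic form $c(u,v,w)=\tau(uvw)$ is harmonic, that is, lies in $S^3\sA\otimes S^3\sB$.
There is then a unique $e\perp V$ with $\tau(e)=1$ and $\tau(e^2)=0$.
For $u,v\in V$ we have
\[
uv=(u,v)\,e+c(u,v)+b(u,v),\qquad c(u,v)\in V\otimes P,\quad b(u,v)\in P .
\]
In an orthonormal basis, the identities $\tau(v_i^2\cdot v_jv_l)=\tau(v_iv_j\cdot v_iv_l)$ for $j,l\ne i$ express $b$ in terms of $c$.
The formula $e=v_i^2-c(v_i,v_i)-b(v_i,v_i)$ and associativity then determine $v_je$ for $j\ne i$, and finally $e^2$.
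So all structure constants are homogeneous polynomials in $c$, and triples form a closed cone in $S^3\sA\otimes S^3\sB$.
Triples with $A\cong\kk^6$ form a subset of dimension $5+\dim\mathrm{O}(V)=11$.

If $u_1$ and $u_2$ span an isotropic plane, computing $\tau(u_1^2u_2^2)$ in two ways gives
\[
(c(u_1,u_1),c(u_2,u_2))=(c(u_1,u_2),c(u_1,u_2)).
\]
This condition is nontrivial. Indeed, complete $u_1,u_2$ to a hyperbolic basis by $u_1^*,u_2^*$, and take the harmonic form whose only nonzero values on the basis are $c(u_1,u_1,u_1)=c(u_2,u_2,u_1^*)=1$.
The two families of isotropic planes thus give nonzero $\SL(\sA)\times\SL(\sB)$-equivariant quadratic maps from $S^3\sA\otimes S^3\sB$ to $S^4\sA$ and to $S^4\sB$, both vanishing on $\cM$.
Such maps are unique up to scalars, because the only invariant bilinear form on $S^3\sB$ is alternating and $\wedge^2S^3\sA=\kk\oplus S^4\sA$, and likewise with $\sA$ and $\sB$ exchanged.

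Now map $\SL(\sA)\times\SL(\sB)$ to $\mathrm{Sp}(S^3\sA)\times\mathrm{Sp}(S^3\sB)=\Spin_5\times\Spin_5$, and then to $\Spin_{10}$.
The half-spin and vector representations restrict to $S^3\sA\otimes S^3\sB$ and $S^4\sA\oplus S^4\sB$.
By uniqueness, our ten quadrics are the equations of pure spinors.
Pure spinors form an irreducible cone of dimension 11, which therefore equals $\cM$.
The second assertion follows from \eqref{eq:A}.
\end{proof}

\begin{proposition}\label{prop:generize}
Every non-lci sextic del Pezzo surface is the special fiber of a flat family over $\kk[[t]]$ whose geometric generic fiber is a non-lci sextic del Pezzo surface with a nodal hyperplane section.
\end{proposition}

\begin{proof}
We start with an example. With indices $i$ taken modulo 6, the equations
\begin{equation}\label{eq:example}
x_6x_2=zx_1,\qquad x_{i-1}x_{i+1}=0\quad(i\ne1),\qquad x_ix_{i+3}=0
\end{equation}
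define a union $X_0$ of four planes and a smooth quadric.
Its section $z=0$ is a hexagon of lines, which is arithmetically Gorenstein and has the same degree 6. So $X_0$ is a sextic del Pezzo surface with a nodal hyperplane section, and it is not a cone.
The common point of its components has embedding dimension 5 and multiplicity $5<2^3$, so it is not lci.
By Lemma~\ref{lem:line}, a general codimension 2 section through this point is $\Spec(\Lambda_0\times\kk)$, where $\Lambda_0$ is the unique Gorenstein algebra with Hilbert function $(1,3,1)$.

Let the given surface correspond to $\phi\colon\kk^3\to\cM$.
If $\phi$ is not injective, it factors through a linear map $\kk^2\to\cM$.
Such maps form an irreducible variety, because lines on the spinor tenfold form a homogeneous space. One of these maps gives the hexagon.
So the surface deforms to a cone over a nodal curve, as required.

Let $\phi$ be injective, and choose $y\neq0$ such that the algebra at $\phi(y)$ is not lci.
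A local algebra with Hilbert function $(1,4,1)$ has $c=0$. So our algebra is either $\Lambda_0\times\kk$ or local with Hilbert function $(1,3,1,1)$.
The latter is defined by the Pfaffians of a skew $5\times5$ matrix, and adding a multiple of a general linear skew matrix deforms it to $\Lambda_0\times\kk$.
The functional and the isometry lift along this deformation.
So $\phi(y)$ lies in the closure of the set $\cM_0\subset\cM$ of triples with algebra $\Lambda_0\times\kk$.
This set is the image of an $\mathrm{O}(V)$-torsor over an irreducible variety of functionals, so $\mathrm O(V)$ permutes its components transitively.

Evaluation at $y$ makes the variety of injective linear maps $\kk^3\to\cM$ a $\Spin_{10}$-equivariant fibration over the homogeneous space $\cM\setminus0$.
Its fibers are irreducible, because planes through a point of the spinor tenfold correspond to lines on $\mathrm{Gr}(2,5)$.
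So $\phi$ lies in the closure of the preimage of $\cM_0$, and $\mathrm O(V)$ permutes the components of this preimage transitively.
Each component therefore contains a point giving $X_0$.
Having a nodal hyperplane section is an open condition, and the proposition follows.
\end{proof}

\section{Deformations of admissible subcategories}

For smooth families the following is a result of Belmans, Okawa, and Ricolfi \cite{BOR}. We need it for singular fibers.

\begin{lemma}\label{lem:deform}
Let $\cX$ be a flat projective family of sextic del Pezzo surfaces over $\kk[[t]]$ with special fiber $X$.
If $\Dp(X)$ has an admissible subcategory $\cP$, then the perfect category of the geometric generic fiber has one with the same invariant $\delta$.
\end{lemma}

\begin{proof}
Let $\langle\cP_1,\cP_2\rangle$ be either $\langle\cP^\perp,\cP\rangle$ or $\langle\cP,{}^\perp\cP\rangle$.
Since $\Dp(X)$ has a Serre functor, both components are admissible.
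So the localizing subcategory $\widehat\cP_j\subset\Dqc(X)$ generated by $\cP_j$ is the right orthogonal of a set of perfect complexes.
Let $i\colon X\to X_n$ be the embedding into the $n$-th thickening, and let $\cP_{j,n}\subset\Dqc(X_n)$ consist of all $F$ with $i^*F\in\widehat\cP_j$.
Every $F$ is a finite extension of copies of $i_*i^*F$, so $\cP_{1,n}$ and $\cP_{2,n}$ are semiorthogonal.

The kernel of the functor $i^*i_*$ is bounded above, and its nonzero cohomology sheaves are isomorphic to the structure sheaf of the diagonal.
So for $E\in\cP_j$ the object $i^*i_*E$ agrees, down to any given degree, with a finite extension of shifts of $E$.
Hence it lies in $\widehat\cP_j$, that is, $i_*E\in\cP_{j,n}$.
It follows that every vector bundle $G$ on $X_n$ fits into a triangle $G_2\to G\to G_1$ with $G_j\in\cP_{j,n}$.
The $G_j$ are perfect, because their restrictions to $X$ are.

These triangles are canonical, hence compatible as $n$ varies.
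By Grothendieck's existence theorem for perfect complexes \cite[Section~8.5]{Lur}, the triangles for $G=\cO,\cO(1),\cO(2)$ come from triangles of perfect complexes on $\cX$.
By semicontinuity, two perfect complexes on $\cX$ that are semiorthogonal on $X$ are also semiorthogonal on the geometric generic fiber.
The three line bundles generate, so we obtain a semiorthogonal decomposition of the perfect category of that fiber.
By the same semicontinuity, the two decompositions we started with give the same lift of $\cP$, which is therefore admissible.
Finally, the Euler characteristics that define $\delta$ are constant in the family.
\end{proof}

\end{document}
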